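\documentclass{amsart}
\usepackage{amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bL}{\underline{L}}
\newcommand{\balpha}{\underline{\alpha}}
\newcommand{\tp}{\tau_+}
\newcommand{\tm}{\tau_-}
\newcommand{\sD}{\slashed{D}}
\newcommand{\sA}{\slashed{A}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\tn}{\mathsf{t}}
\newcommand{\les}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
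\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Scale-Invariant Peeling for Charged Scalar Fields]
{Peeling for Large Charged Scalar Fields at the Scale-Invariant Rate of Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove peeling estimates for the massless Maxwell--Klein--Gordon equations on $(3+1)$ dimensional Minkowski space. The data may have any size, and need only decay at the scale-invariant rate $F=O(r^{-2})$, $\phi=O(r^{-1})$, with no summability over dyadic scales. In particular, the theorem of Lindblad and Sterbenz extends to large data at the critical weight $s_0=\frac12$. The only change there is a necessary logarithm in the bound for $\phi$ itself. We also show that the linear decay rates fail for every slower rate of decay of the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the decay of solutions to the massless Maxwell--Klein--Gordon, or charged scalar field, equations. Let $g$ be the Minkowski metric of signature $(-,+,+,+)$. Let $D=\nabla+iA$ be a connection on the trivial complex line bundle, with curvature $F=dA$, and let $\phi$ be a section. The equations are:
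\begin{equation}\label{MKG}
\nabla^\beta F_{\alpha\beta}=J_\alpha=\Im(\phi\overline{D_\alpha\phi}),\qquad D^\alpha D_\alpha\phi=0 .
\end{equation}
A data set consists of a connection $\underline D$ on $\{t=0\}$ with magnetic field $H$, the electric field $E_i=F_{0i}$, and $(\phi_0,\dot\phi_0)=(\phi,D_t\phi)$. We call it \emph{admissible} if it is smooth and $\nabla^iE_i=\Im(\phi_0\overline{\dot\phi_0})$. By the theorems of Eardley--Moncrief \cite{EM} and Klainerman--Machedon \cite{KM} and finite speed of propagation, admissible data have a smooth global development, unique up to gauge. We work in $t\ge0$.

Put $u=t-r$, $v=t+r$, $\tm=\jp u$, $\tp=\jp v$, $L=\pa_t+\pa_r$ and $\bL=\pa_t-\pa_r$. Let $e_1,e_2$ be an orthonormal angular frame, and write:
\[
\alpha_A=F_{LA},\quad \balpha_A=F_{\bL A},\quad \rho=\tfrac12F_{\bL L},\quad\sigma=F_{12},\quad \sD\phi=(D_{e_1}\phi,D_{e_2}\phi).
\]
Let $\widetilde D_L\phi$ be $r^{-1}D_L(r\phi)$ where $2r>1+t$, and $D_L\phi$ elsewhere.

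Lindblad and Sterbenz \cite{LS} measure the data by:
\[
\mathcal E_{k,s_0}^2=\sum_{l\le k}\int\jp x^{2s_0+2l}\big(|\nabla^lE^{df}|^2+|\nabla^lH|^2+|\underline D^{l+1}\phi_0|^2+|\underline D^l\dot\phi_0|^2\big)\,dx .
\]
Here $E^{df}$ is the divergence free part of $E$, and $\phi_0\in L^6$ is understood. Let $q=\int J_0\,dx$ be the charge and put $\widetilde\rho=\rho-\frac{q}{4\pi r^2}1_{r>t+1}$. Let $w=\tm^{s-s_0}$ for $t<r$, and $w=1$ otherwise. For $\frac12<s\le1$, $s<s_0<\frac32$ and small $\mathcal E_{2,s_0}$, they prove:
\begin{subequations}\label{peel}
\begin{align}
|\alpha|+|\widetilde D_L\phi|&\le C\tp^{-s-\frac32}w,\\
|\widetilde\rho|+|\sigma|+|\sD\phi|&\le C\tp^{-1-s}\tm^{-\frac12}w,\\
|\balpha|+|D_{\bL}\phi|&\le C\tp^{-1}\tm^{-s-\frac12}w,\\
|\phi|&\le C\tp^{-1}\tm^{\frac12-s}w.\label{peelphi}
\end{align}
\end{subequations}
They remark that their estimates diverge logarithmically at the scale-invariant weight $s_0=\frac12$.

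The small data theory was simplified in \cite{BMS}, and asymptotics were found in \cite{CKL}. Yang proved energy decay for large data \cite{Y1}, and pointwise decay when only the scalar field is small \cite{Y2}. Yang and Yu \cite{YY} proved peeling for large data whose remainder, after the first multipoles are removed, has weight $s_0>3$. The closest result to ours is that of Wei, Yang and Yu \cite{WYY}, who treat large data with $\frac12<s_0<1$. As they point out, their rates are not sharp. For instance, their bound for $\balpha$ and $D_{\bL}\phi$ is $\tp^{\frac12-s_0+\varepsilon}\tm^{-2-\varepsilon}$. In all of these works the data, minus a Coulomb field, decay faster than the scale-invariant rate by a positive power.

We remove that assumption. For $j\in\mathbb Z$, define $m_j\ge0$ by:
\begin{multline}\label{mj}
m_j^2=\int_{e^j\le r\le e^{j+1}}\Big[\frac{|\phi_0|^2}{r}\\+\sum_{l\le2}r^{1+2l}\big(|\nabla^lE|^2+|\nabla^lH|^2+|\underline D^{l+1}\phi_0|^2+|\underline D^l\dot\phi_0|^2\big)\Big]dx .
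\end{multline}
Let $m_*$ be the same norm on the unit ball, without the powers of $r$. Let $\mu_j\le m_j$ be the infimum over $c\in\mathbb R$ of \eqref{mj} with $E$ replaced by $E-c\,x/r^3$. The scaling of \eqref{MKG} acts on these sequences by a shift.

\begin{thm}[Scale-invariant peeling]\label{main}
Let the data be admissible, with $m_*+\sup_{j\ge0}m_j\le M<\infty$. Then, with $C$ depending only on $M$:
\begin{subequations}
\begin{align}
|\alpha|+|\widetilde D_L\phi|&\le C\tp^{-2},\\
|\rho|+|\sigma|+|\sD\phi|&\le C\tp^{-\frac32}\tm^{-\frac12},\\
|\balpha|&\le C\tp^{-1}\tm^{-1},\\
|D_{\bL}\phi|&\le C\tp^{-1}\tm^{-1}\log\Big(2+\sum_{1\le e^j\le\tm}\mu_j^2\Big),\label{mainLb}\\
|\phi|&\le C\tp^{-1}\Big(1+\sum_{\tm\le e^j\le\tp}\mu_j\Big).\label{mainphi}
\end{align}
\end{subequations}
In particular $|F|+|D\phi|\le C\tp^{-1}$.
\end{thm}

\begin{thm}[Large data in weighted Sobolev spaces]\label{sob}
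Let the data be admissible, with $\mathcal E_{2,s_0}<\infty$.
\begin{enumerate}
\item If $s=s_0=\frac12$, then \eqref{peel} holds, with an extra factor $\log^{\frac12}(2\tp/\tm)$ on line \eqref{peelphi} only.
\item If $\frac12<s<1$ and $s\le s_0<\frac32$, then \eqref{peel} holds as written.
\end{enumerate}
The constants depend only on $s$, $s_0$ and $\mathcal E_{2,s_0}$.
\end{thm}

\begin{thm}[Failure at every slower rate]\label{sharp}
Fix $k\ge2$, and define $m_j^{(k)}$ by \eqref{mj} with the sum over $l\le k$. Let $(c_j)_{j\ge0}$ be any unbounded positive sequence. There are admissible data, vanishing on the unit ball and with $J_0=0$, such that $m^{(k)}_j\le c_j$ for all $j$, and the following holds. Whenever $c_j$ is sufficiently large, there is a point with $2t\le r$ and $e^j\le r\le e^{j+1}$ at which:
\[
r^2|D\phi|\ \ge\ C_k^{-1}\,c_j^{\,1+\frac1{4k+4}} .
\]
Hence for every $s_0<\frac12$ there are data with $\mathcal E_{k,s_0}$ arbitrarily small for which \eqref{peel} fails by a power of $r$.
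\end{thm}

\begin{rem}
Theorem \ref{main} allows arbitrary admissible homogeneous tails, with $F$ of degree $-2$ and $\phi$ of degree $-1$. The total charge need not exist. Such data are large on every dyadic annulus, so no neighborhood of space-like infinity is perturbative.
\end{rem}

\begin{rem}
The sum in \eqref{mainphi} and the logarithm in Theorem \ref{sob} are sharp. Take $A=0$, $\phi_0=0$ and $\dot\phi_0=\sum_jc_je^{-2j}f(e^{-j}r)$, with $c_j\ge0$ and a fixed bump $f\ge0$ on $(1,e)$. The solution is the real linear wave $r\phi=\frac12\int_{|u|}^vr'\dot\phi_0\,dr'$, and $\mu_j\approx c_j$. The logarithm in \eqref{mainLb} is at most of order $\log\log(10\tm)$. We do not know whether it is needed when $\mu\notin\ell^2$. We do not treat the value $s=1$.
\end{rem}

\subsection{Plan of the paper}
A wedge $\{x^3>|t|\}$ and the interior of the light cone are both conformal to $\mathbb R\times\HH^3$. Sections \ref{geo}--\ref{morsec} treat them together. Section \ref{fluxsec} bounds the flux through backward cones, using the fractional Morawetz fields of \cite{LS}. Section \ref{kirsec} converts this into a \emph{linear} integral inequality for the energy density. It follows the light cone method of \cite{EM}; see also \cite{KR,WYY}.

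The constant in this inequality is large, and two arguments make up for that. Near the light cone, a Morawetz estimate around a geodesic (Section \ref{morsec}) shows that energy cannot stay in a thin beam, which makes the constant small. Away from the cone, we iterate the inequality until its kernel is an integrable function. This device is borrowed from kinetic theory \cite{V,G}.

Sections \ref{extsec} and \ref{intsec} prove the sharp exterior and interior bounds. Section \ref{endsec} deduces Theorems \ref{main} and \ref{sob}, and Section \ref{ctrsec} proves Theorem \ref{sharp}. Two Sobolev lemmas are in the appendix.

\section{Geometric Preliminaries}\label{geo}

Through Section \ref{intsec} we assume the hypothesis of Theorem \ref{main} and fix $0\le\delta<\frac12$. Implicit constants, and small exponents $c>0$, depend only on $M$ and $\delta$. Kato's inequality $|\nabla|\phi||\le|D\phi|$ lets us use Hardy and Sobolev inequalities covariantly. Thus $m_j\les\min(1,e^{j/2})$ for all $j\in\mathbb Z$, and:
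\begin{equation}\label{data}
r|\phi|+r^2(|F|+|D\phi|)\les1\qquad\text{at }t=0 .
\end{equation}
Fix an \emph{envelope}, by which we mean a function $0<\epsilon\les1$ on $\mathbb R$ with:
\[
\mu_j\le\epsilon(j),\qquad \epsilon(b)\le e^{\delta|b-b'|}\epsilon(b').
\]
We write $a=\log|u|$ and $b=\log v$. On $\mathbb R\times\Sp$, let $\|\cdot\|_{[y]}$ be the norm of $H^2([y-1,y+1]\times\Sp)$. The operators $\sn,\dv,\curl$ are those of the unit sphere, and $\sA$ is the pullback of $A$ to it.

\subsection{The gauge and the incoming radiation}
At $t=0$ put $y=\log r$. Choose the gauge in which $\dv\sA=0$ and $A_y$ has mean zero on spheres. Then $\curl\sA=r^2\sigma$ and $\Delta_{\Sp}A_y=-\dv F(\pa_y,\cdot)$, so $\|A\|_{[y]}\les1$. Extend the gauge to $\{r>0\}$ by $A(\bL)=0$. On the cone $u=0$, regard
\[
\cR=(\cR^\phi,\cR^F)=\big(vD_L(r\phi),\ F(vL,\cdot)|_{\Sp}\big)
\]
as a function of $(b,\omega)$. We will prove that on this cone:
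\begin{equation}\label{rad}
\|\cR\|_{[b]}\les\epsilon(b),\qquad \|A(vL)\|_{[b]}\les1 .
\end{equation}

\subsection{The model space}
Let $\HH^3$ be the future unit hyperboloid, with metric $h$, volume $dV$ and vertex $o$. Let $\cM=\mathbb R\times\HH^3$ have coordinates $(\eta,\xi)$ and metric $-d\eta^2+h$. If $g=\Omega^2(-d\eta^2+h)$, then $(D,\Phi)$ with $\Phi=\Omega\phi$ solves \eqref{MKG} on $\cM$, except that the second equation becomes $D^\alpha D_\alpha\Phi+\Phi=0$. The converse also holds. We measure tensors on $\cM$ with $d\eta^2+h$, and set:
\[
X^2=|F|^2+|D\Phi|^2+|\Phi|^2 .
\]
There are two cases. In each, the solution is considered for $\eta\ge\eta_0$.

\smallskip\noindent\emph{Case (W), with $\eta_0=0$.} Write $x=(x_\perp,z)$, $z=\varrho\cosh\eta$ and $t=\varrho\sinh\eta$. Then $\Omega=\varrho$ and $h=\varrho^{-2}(d\varrho^2+dx_\perp^2)$. Let $\Gamma$ be the geodesic $x_\perp=0$, and put:
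\begin{equation}\label{st}
e^{\zeta}=(\varrho^2+|x_\perp|^2)^{\frac12},\qquad \s=\varrho e^{-\zeta},\qquad \tn=|x_\perp|e^{-\zeta}.
\end{equation}
Thus $\s$ and $\tn$ are the $\sech$ and $\tanh$ of the distance to $\Gamma$, and $\zeta$ is the arclength parameter of the nearest point of $\Gamma$. Any geodesic can be put in this position by an isometry.

\smallskip\noindent\emph{Case (C), with $\eta_0=-\infty$.} Write $(t,x)=e^\eta\xi$ in $\{u>0\}$. Then $\Omega=e^\eta$. With $\chi=\dist(\xi,o)$, we have $a=\eta-\chi$ and $b=\eta+\chi$. Smoothness of the solution gives the qualitative bound:
\begin{equation}\label{qual}
X\le C_{v_*}e^\eta\qquad\text{on }\{v\le v_*\}.
\end{equation}
In case (C) we always assume \eqref{rad}. That estimate is proved in Section \ref{extsec} from case (W) alone.

\smallskip
In case (C), let $p$ be a point with $\chi_p>0$. Use polar angles $(\theta,\varphi)$ with $p$ at $\theta=0$, and use primes for the Lorentz frame in which $p$ lies on the time axis. On $u=0$, taking components of $\cR^F$ in orthonormal frames, we have:
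\begin{equation}\label{lor}
\begin{gathered}
r'=r/P,\qquad d\omega'=P^2d\omega,\qquad \cR'=\cR/P,\\
P=(\cosh\chi_p-\sinh\chi_p\cos\theta)^{-1}=\cosh\chi_p+\sinh\chi_p\cos\theta' .
\end{gathered}
\end{equation}
The backward cone of $p$ meets $u=0$ in the section $b=\eta_p+\log P$. On it $a_p\le b\le b_p$, and:
\begin{equation}\label{cut}
P\,d\omega=\frac{db\,d\varphi}{\sinh\chi_p},\qquad \tan^2\frac\theta2=e^{a_p-b}\,\frac{1-e^{b-b_p}}{1-e^{a_p-b}} .
\end{equation}
Estimates at $\chi_p=0$ always follow by continuity.

\begin{lem}[Spherical means]\label{means}
Let $1\le\lambda<2$, and let $f=e^{-\lambda\chi}$ or $f=\s^\lambda$. The mean of $f$ over the sphere of radius $\ell$ about $\xi$ is $\les\jp\ell e^{-(2-\lambda)\ell}f(\xi)$.
\end{lem}

\begin{proof}
Since $\Delta\varrho^\lambda=\lambda(\lambda-2)\varrho^\lambda$, taking this mean multiplies $\varrho^\lambda$ by $\frac{\sinh((\lambda-1)\ell)}{(\lambda-1)\sinh\ell}$. The same holds for the images of $\varrho$ under isometries. Now $e^{-\chi}$ is the infimum of the images that equal $1$ at $o$. Also $\s$ is the geometric mean of the two images $\varrho$ and $\varrho e^{-2\zeta}$, so Cauchy--Schwarz applies.
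\end{proof}

\section{Fixed Time and Characteristic Energy Estimates}\label{fluxsec}

Given $p=(\eta_p,\xi_p)$, use polar coordinates $(d,\omega)$ about $\xi_p$. Let $\pa_\pm=\pa_\eta\pm\pa_d$, and let $e_A$ be a unit angular frame. The backward cone of $p$ is $\eta=\eta_p-\ell$, $d=\ell$. All integrals in $\ell$ are cut off at $\ell_*=\eta_p-\eta_0$. The components controlled by the flux are:
\[
Y_p^2=|\Phi|^2+|D_-\Phi|^2+|\sD\Phi|^2+\sum_AF(\pa_-,e_A)^2+F_{\eta d}^2+F_{12}^2 .
\]
We set:
\[
\cF_p(n)=\int_0^n\!\!\int_{\Sp}\big(Y_p^2\sinh^2\ell+|\Phi|^2\big)\,d\omega\,d\ell .
\]

\begin{prop}[Flux through backward cones]\label{flux}
In both cases, for $n\ge1$:
\begin{align}
\cF_p(n)&\les n^3,\label{flux1}\\
\cF_p(n)&\les n^2\int_{B(\xi_p,n)}X^2(\eta_p-n)\,dV\qquad\text{if }n\le\ell_* .\label{flux2}
\end{align}
In case (C), moreover:
\begin{equation}\label{flux3}
\int_{B(o,n)}X^2(\eta)\,dV\le C_n\,\epsilon(\eta)^2 .
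\end{equation}
\end{prop}

\begin{proof}[Proof of estimates \eqref{flux1}--\eqref{flux3}]
Let $\Psi=\Phi\sinh d$, and define:
\begin{align*}
T_\pm&=\int_{\Sp}\Big(|D_\pm\Psi|^2+\sinh^2d\sum_AF(\pa_\pm,e_A)^2\Big)d\omega,\\
T_0&=\int_{\Sp}\sinh^2d\,\big(|\sD\Phi|^2+F_{\eta d}^2+F_{12}^2\big)\,d\omega .
\end{align*}
The metric $\sinh^{-2}d\,(-d\eta^2+h)$ is a copy of $r^{-2}g$, and has zero scalar curvature. So the energy-momentum tensor of $(F,\Psi)$ is divergence free, as in \cite[\S4]{LS}. This gives $\pa_\mp T_\pm+\pa_\pm T_0\pm2\coth d\,T_0=0$.

Multiply by $e^{\nu(\eta\pm d-\eta_p)}$, with $0\le\nu\le1$, and add. The result is a divergence equal to:
\[
4e^{\nu(\eta-\eta_p)}(\nu\cosh\nu d-\coth d\,\sinh\nu d)\,T_0\le0 .
\]
There is no boundary term at $d=0$, because $T_+=T_-$ there. Hence the energy
\[
E_\nu(\eta)=\sum_\pm\int_0^{\eta_p-\eta}e^{\nu(\eta\pm d-\eta_p)}(T_\pm+T_0)\,dd
\]
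is non-increasing, and it dominates the flux $\int_0^{\eta_p-\eta}(T_0+e^{-2\nu\ell}T_-)\,d\ell$. Since $\Psi$ vanishes at the vertex, Hardy's inequality gives:
\[
\cF_p(n)\les n^2\int_0^n(T_0+T_-)\,d\ell .
\]
The choice $\nu=0$, with Hardy's inequality on the unit ball, now gives \eqref{flux2}. The choice $\nu=1/n$ gives \eqref{flux1}, once we know that $E_\nu(\eta_0)\les1/\nu$.

In case (C), let $\eta\to-\infty$ with $\eta+d$ fixed. Then $T_-,T_0\to0$ and $T_+\to\int|\cR'|^2d\omega'$. By \eqref{qual} and \eqref{lor}:
\[
E_\nu(-\infty)=\iint_{b\le\eta_p+\log P}e^{\nu(b-\eta_p-\log P)}|\cR|^2\,db\,d\omega\les1/\nu .
\]
For $\nu=1$ and $p=(\eta+n,o)$ this is $\les\epsilon(\eta+n)^2$. With Hardy's inequality in $d$, that gives \eqref{flux3}.

In case (W) it suffices to bound the initial energy in each shell $n\le d\le n+1$ uniformly. At $\eta=0$, the sphere of radius $d$ is the Euclidean sphere with center at height $\varrho_p\cosh d$ and radius $R=\varrho_p\sinh d$. Therefore:
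\begin{equation}\label{dlog}
\pa_d\log(z\sinh d)=z/R .
\end{equation}
By \eqref{data}, the energy measure is $\les\s^4dV+zR^{-2}r^{-2}dx$.

The second term is $\les\sinh^{-2}d\,dV$ when $d\le1$. On any other shell $z\les R$, and the shell lies in a ball of radius $O(R)$. So this term contributes $O(1)$.

For the first term, use $\s^4\les\int_\Gamma e^{-4\dist(\cdot,\xi')}d\xi'$. Its integral over the shell is then $\les\int_\Gamma e^{-2|\dist(\xi_p,\xi')-n|}d\xi'$. This is $O(1)$, because $\dist(\xi_p,\xi')=\dist(\xi_p,\Gamma)+|\zeta'-\zeta_p|+O(1)$.
\end{proof}

\section{$L^\infty$ Estimates I: A Linear Inequality for the Energy Density}\label{kirsec}

Fix $p$. To define the objects below, translate $\eta$ and move $\xi$ so that $p=(0,o)$. The map $\hat x=-e^{-\eta}\xi$ takes $\cM$ conformally onto a past cone in a second Minkowski space. There $\hat\phi=e^\eta\Phi$ solves \eqref{MKG}, and the radial coordinate is $\hat r=e^{-\eta}\sinh d$. The constant vector fields of this space are:
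\begin{equation}\label{Kk}
K=e^\eta(k\,\pa_\eta+\nabla k),\qquad k\text{ a linear function of }\xi .
\end{equation}
We take $k$ with bounded coefficients, and use three kinds of scalar quantities:
\begin{itemize}
\item $G_K=D_K\hat\phi$ for a constant vector $K$, with weight $w_K=|K|$;
\item $G_K=F(K)$ for a constant bivector $K$, with weight $w_K=e^\ell|K|$;
\item $G_\emptyset=\hat\phi$, with weight $w_\emptyset=1$.
\end{itemize}
The norms are those of $\cM$, taken on the backward cone. There $\pa_\eta$ is boosted by rapidity $\ell$ from its direction at $p$. So $w_K\les1$ and $\hat r|G_K|\les w_KX\sinh\ell$.

Let $\Lambda$ be parallel transport to $p$ along the generators. On components of $F$ we put $\Lambda=1$ and $D=\nabla$. On the sphere $\ell=\ell_*$, define:
\[
I_K=\int_{\Sp}\Lambda D_+(\hat rG_K)\,d\omega,\qquad I(p)=\sum_K\int_{\Sp}|D_+(\hat rG_K)|\,d\omega .
\]
The sum runs over $\emptyset$ and a basis. In case (C) these are limits as $\ell\to\infty$.

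\begin{lem}[The data terms]\label{Ilem}
We have:
\begin{align}
I&\les\jp\eta\min(e^{-\eta},\s)&&\text{in case (W)},\label{IW}\\
I&\les\frac1{\sinh\chi}\int_a^b\epsilon\ \les\ \jp\chi e^{-\chi}\min\big(1,e^{\delta\chi}\epsilon(\eta)\big)&&\text{in case (C)}.\label{IC}
\end{align}
\end{lem}

\begin{proof}[Proof of estimate \eqref{IW}]
We undo the translation in $\eta$. Because $K$ is parallel for the flat metric and $|d\eta|=1$, we have $|\nabla K|\les|K|$ on $\cM$. Next, $\hat rG_\emptyset=\varrho\sinh d\,\phi$, and for a vector $K$:
\[
\hat rG_K=\varrho\sinh d\,(D_K\phi+\gamma\phi),\qquad \gamma=e^{\eta-\eta_p}(k+\varrho\pa_\varrho k).
\]
Center $x_\perp$ at $p$. Then $k$ is a bounded combination of $\varrho_p/\varrho$, $x_\perp/\varrho$ and $(\varrho^2+|x_\perp|^2)/(\varrho\varrho_p)$. So $\gamma$ is a bounded constant times $e^{\eta-\eta_p}\varrho/\varrho_p$, and $|\gamma|+|\pa_+\gamma|\les z/z_p$ at $\eta=0$.

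The sphere $\ell=\ell_*$ is the Euclidean sphere $S$ of radius $t_p$ about $x_p$, with area element $dS$. On it, by \eqref{dlog}:
\[
\varrho\sinh d=\frac{zt_p}{\varrho_p},\qquad \pa_+(\varrho\sinh d)=\frac{z^2}{\varrho_p},\qquad d\omega=\frac{\varrho_p^2\,dS}{t_p^2z^2}.
\]
For a bivector, $|\pa_+(\hat rG_K)|\les z^2|F|\cosh d+z^3|\nabla F|\sinh d$ in Minkowski norms, and $\cosh d=z_p/\varrho_p$. So, in Minkowski norms and with $G=(F,D\phi)$:
\[
I(p)\les\frac{\varrho_p}{t_p^2}\int_S\big(|\phi|+z_p|G|+t_pz|DG|\big)\,dS .
\]

By the equations, $DG$ is bounded in $H^1$ on each rescaled annulus, time derivatives included. The $L^4$ trace inequality on spheres then gives:
\[
\int_{S\cap\{r\approx\lambda\}}|DG|\,dS\les\min(\lambda,t_p)^{\frac32}\lambda^{-\frac52}.
\]
With \eqref{data}, each dyadic piece of $S$ contributes $\les\varrho_p/r_p$. Since $t_p/r_p\le\tanh\eta_p$, there are $O(\jp{\eta_p})$ pieces. Finally, $\varrho/r\le\min(\sech\eta,\s)$.
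\end{proof}

\begin{proof}[Proof of estimate \eqref{IC}]
Let $k_\infty(\omega')=k(1,\omega')$. For the bivector built from $k$ and $\tilde k$, let $Z=k_\infty\sn\tilde k_\infty-\tilde k_\infty\sn k_\infty$. Each $\hat rG_K$ extends smoothly to $u=0$. By \eqref{Kk}, its value there is $r'\phi$, $\frac12v'k_\infty\cR'^\phi$ or $\frac12v'\cR'^F(Z)$, where $v'=e^{\eta+d}$. On the section $v'=1$, and $\pa_+=2\pa_b$. So \eqref{lor} and \eqref{cut} give:
\begin{equation}\label{Iform}
I_K=\frac1{\sinh\chi_p}\int_{a_p}^{b_p}\!\!\int_0^{2\pi}
\left\{\begin{array}{ll}\Lambda\cR^\phi&(K=\emptyset)\\ \Lambda k_\infty(D_b+1)\cR^\phi&(\text{vector})\\ (\pa_b+1)\cR^F\cdot Z&(\text{bivector})\end{array}\right\}d\varphi\,db .
\end{equation}
Here $Z$ is given by its components in the frame $(e_\theta,e_\varphi)$, and $|k_\infty|$ and $|Z|$ are $\les\lim w_K$.

If $\chi_p\le1$, the section is a uniformly smooth graph. Then \eqref{IC} follows from \eqref{rad} and the trace theorem. Let $\chi_p\ge1$. By \eqref{cut}, on each unit interval $[j,j+1]\subset[a_p,b_p]$ the function $\log\tan\frac\theta2$ is within $O(1)$ of a constant in $L^1$. Lemma \ref{trace} and \eqref{rad} therefore give, on the section:
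\begin{equation}\label{unit}
\int_j^{j+1}\!\!\int_0^{2\pi}(|\cR|+|D_b\cR|)\,d\varphi\,db\les\epsilon(j).
\end{equation}
Summing over $j$ proves \eqref{IC}.
\end{proof}

On the backward cone of $p$, integrating along generators, define:
\begin{gather*}
\mathsf B=\int_0^\ell Y_p\sinh\ell'\,d\ell',\qquad \mathsf Q=\int_0^\ell|\Phi|Y_p\sinh^2\ell'\,d\ell',\\
V_p=Y_p+|\Phi|^2+\frac{\mathsf B_0^2+\mathsf Q}{\sinh^2\ell},\qquad \cK f(p)=\iint\jp\ell^{11}f\,d\omega\,d\ell .
\end{gather*}
Here $\mathsf B_0=|B|$, and $B(\ell)$ is the pullback to $\Sp$ of the connection form in the gauge that is parallel along the generators. Since $\pa_\ell B=F(\pa_\ell,\cdot)$, we have $|B|\le\mathsf B$.

\begin{prop}[Kirchhoff inequalities]\label{kir}
In both cases:
\begin{align}
|4\pi G_K(p)-I_K|&\les\iint w_KV_pX\sinh\ell\,d\omega\,d\ell,\label{K1}\\
X(p)&\les I(p)+\sum_{n\ge1}n^3\cF_p(n)^{\frac12}\Big(\int_{n-1}^n\!\int X^2d\omega\,d\ell\Big)^{\frac12},\label{K2}\\
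X^2&\les I^2+\Theta\,\cK X^2,\qquad \Theta(p)=\sum_{n\ge1}n^{-5}\cF_p(n)\les1,\label{K3}\\
|\Phi|^2&\les I^2+\cK|F|^2 .\label{K4}
\end{align}
\end{prop}

\begin{proof}[Proof of estimates \eqref{K1}--\eqref{K4}]
Work in the second Minkowski space, in the gauge just described. On the cone $\hat r=e^\ell\sinh\ell$, $d\hat r/\hat r^2=d\ell/\sinh^2\ell$, and the outgoing null vector is $\pa_+$. Write the wave operator in polar coordinates and integrate over the cone. For $G=G_K$ this gives:
\begin{equation}\label{rep}
I_K-4\pi G(p)=\iint\Big(\hat r\,D^\alpha D_\alpha G-i\hat\rho\,\hat rG-\frac i{\hat r}B\cdot(\sn+iB)G\Big)d\omega\,d\hat r .
\end{equation}
The last two terms are absent for components of $F$. In case (C) we use \eqref{rep} up to a finite $\ell$ and pass to the limit.

By \eqref{MKG}, the tensors $\Box F$ and $D^\alpha D_\alpha D\hat\phi$ are combinations of:
\[
D\hat\phi\wedge\overline{D\hat\phi},\qquad F_{\mu\nu}D^\nu\hat\phi,\qquad |\hat\phi|^2F,\qquad J\hat\phi .
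\]
In the frame $\{\pa_\pm,e_A\}$, each component of the first two has a factor controlled by $Y_p$. This is the null structure used in \cite{EM}. Hence $|D^\alpha D_\alpha G|\les e^{-3\ell}w_K(Y_p+|\Phi|^2)X$, while $\hat r\,d\hat r=e^{3\ell}\sinh\ell\,d\ell$.

Next, $|\hat r^2\hat\rho|+|\curl B|\les Y_p\sinh^2\ell$. The Maxwell equation along the generators reads $\pa_\ell(\dv B-\hat r^2\hat\rho)=\Im(\Psi\overline{D_\ell\Psi})$. Therefore:
\begin{equation}\label{dc}
|\dv B|+|\curl B|\les Y_p\sinh^2\ell+\mathsf Q .
\end{equation}
Integrating the last term of \eqref{rep} by parts on $\Sp$ now gives \eqref{K1}.

For $K=\emptyset$, without that integration by parts, \eqref{rep} gives:
\[
|\Phi(p)|\les I(p)+\iint\Big(|F_{\eta d}||\Phi|+\frac{|B|}{\sinh\ell}|\sD\Phi|\Big)\sinh\ell\,d\omega\,d\ell .
\]
By \eqref{flux1}, $\iint\jp\ell^{-4}Y_p^2\sinh^2\ell\les1$. We apply Cauchy--Schwarz in two ways. First, $|B|/\sinh\ell\les\int_0^\ell e^{\ell'-\ell}|F|\,d\ell'$, and Young's inequality gives \eqref{K4}. Second, we have:
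\[
\iint\jp\ell^4\big(|\Phi|^2+\mathsf B^2\sinh^{-2}\ell\big)\,d\omega\,d\ell\les1 .
\]
This follows from \eqref{flux1}, Hardy's inequality for $\ell\le1$, and $\|\mathsf B\|_{L^2(\Sp)}^2\le\ell\,\cF_p(\ell)$. Since $I\les1$, we conclude that $|\Phi|\les1$ everywhere.

It follows that $|\Phi|^2\les Y_p$ and $\mathsf Q\les\mathsf B\sinh\ell$. On $\Sp$ we have $\|B\|_4^4\les\|B\|_2^2(\|\dv B\|_2^2+\|\curl B\|_2^2)$. With \eqref{dc} and \eqref{flux1}:
\[
\int_0^n\!\!\int V_p^2\sinh^2\ell\,d\omega\,d\ell\les n^2\cF_p(n)+n^3\cF_p(n)^2\les n^6\cF_p(n).
\]
Since $X(p)\approx\sum_K|G_K(p)|$, Cauchy--Schwarz in \eqref{K1} gives \eqref{K2}, and then \eqref{K3}.
\end{proof}

\section{A Space-time Energy Estimate Around a Geodesic}\label{morsec}

\begin{prop}[Decay of the flux]\label{mor}
There is $\kappa>0$ such that, for $n\ge1$:
\begin{equation}\label{morest}
\cF_p(n)\les\begin{cases}e^{3n-\kappa\eta_p}&\text{in case (W), if }\xi_p\in\Gamma,\\ e^{3n-\kappa\chi_p}&\text{in case (C)}.\end{cases}
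\end{equation}
\end{prop}

\begin{proof}[Proof of estimate \eqref{morest}]
In case (C), let $\Gamma$ be the geodesic through $o$ and $\xi_p$, with $\zeta(o)=0$ and $\zeta_p=\chi_p$. In both cases use the coordinates \eqref{st}. Let $\cD$ be the causal past of $p$, with time slices $\cD_\eta$. For small $\kappa\le\frac1{10}$, set:
\[
W=e^{\kappa(\eta-\eta_p)-2\kappa|\zeta-\zeta_p|},\qquad X_\Gamma^2=|F|^2+|D\Phi-\Phi\,d\log\varrho|^2 .
\]
Then $X^2\approx X_\Gamma^2+|\Phi|^2$. Define:
\[
\mathcal N[f]=\int_\cD W\s^{\frac32}f^2\,dV d\eta,\qquad E=\liminf_{\eta\to\eta_0}\int_{\cD_\eta}W\s^{-\kappa}X_\Gamma^2\,dV .
\]
The quantity $\mathcal N[X]$ is finite, by compactness or by \eqref{qual}. In Steps 1 and 2 the constants do not depend on $\kappa$.

\emph{Step 1: the multiplier.} Map $\cM$ onto a flat wedge as in case (W), with scalar field $\Phi/\varrho$. Let $Q$ be the flat energy-momentum tensor. In this proof only, put $\pa_\pm=\pa_\eta\pm\varrho\pa_\varrho$, and:
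\[
T_\pm=Q(\pa_\pm,\pa_\pm),\qquad T_0=Q(\pa_+,\pa_-),\qquad S_\pm=\varrho\,Q(\pa_\pm,\nabla_\perp).
\]
Then $|S_\pm|^2\le T_\pm T_0$, and $\nabla^\alpha Q_{\alpha\beta}=0$ reads:
\begin{equation}\label{cons}
\pa_\mp T_\pm+\pa_\pm T_0\mp2T_0=2\varrho\,\nabla_\perp\cdot S_\pm .
\end{equation}
The fields $\pa_\pm$ preserve the measure $\varrho^2dVd\eta$, and $\varrho^2(T_++T_-+2T_0)\approx X_\Gamma^2$.

Let $W_\pm=W\s^{\pm\kappa}$. Multiply the two identities \eqref{cons} by
\[
f_+=(1+\tfrac1{10}\s)W_+,\qquad f_-=(3-\tfrac1{10}\s)W_- ,
\]
add them, and integrate over $\cD$. Since $f_+\pa_++f_-\pa_-$ is future causal, the flux through the cone is non-negative. So $\int_\cD\mathcal B\varrho^2\,dVd\eta\les E$, where:
\[
\mathcal B=(2f_--2f_+-\pa_+f_+-\pa_-f_-)T_0+\sum_\pm\big(-(\pa_\mp f_\pm)T_\pm+2\varrho\nabla_\perp f_\pm\cdot S_\pm\big).
\]
From \eqref{st} we compute:
\[
\pa_\pm\s=\pm\s\tn^2,\qquad \pa_\pm\zeta=\pm\s^2,\qquad \varrho|\nabla_\perp\s|=\s^2\tn,\qquad\varrho|\nabla_\perp\zeta|=\s\tn .
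\]
Because $\s^2+\tn^2=1$, it follows that $\pa_\mp\log W_\pm=O(\kappa\s^2)$. Therefore:
\[
-\pa_\mp f_\pm\ge(\tfrac1{10}\s\tn^2-C\kappa\s^2)W_\pm,\qquad \varrho|\nabla_\perp f_\pm|\le(\tfrac1{10}+C\kappa)\,\s\tn\,W_\pm .
\]
Since $W_+\le W_-$, the coefficient of $T_0$ is at least $3W_-$ for small $\kappa$. Each cross term is at most $W_\pm\big(T_0+(\frac1{10}+C\kappa)^2\s\tn^2T_\pm\big)$. Hence:
\[
\mathcal B\ge W_-T_0+\sum_\pm W_\pm(\tfrac1{20}\s\tn^2-C\kappa\s^2)T_\pm .
\]
As $\s^{2\pm\kappa}\le\s^{3/2}\le\s^{1\pm\kappa}$, we obtain:
\begin{equation}\label{deg}
\mathcal N[\tn X_\Gamma]\les E+\kappa\,\mathcal N[X].
\end{equation}

\emph{Step 2: removing the degeneracy on $\Gamma$.} The adjoint $\cK^*$ is the same integral taken over forward cones. Along these, $W$ changes by a factor of at most $e^{3\kappa\ell}$. So Lemma \ref{means} gives $\cK^*(W\s^{3/2})\les W\s^{3/2}$. By \eqref{K4}:
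\[
\mathcal N[X]\les\mathcal N[I]+\mathcal N[X_\Gamma].
\]

We claim that $\cK^*(W1_{\tn<\varepsilon})\le o(1)W\s^{3/2}$ uniformly as $\varepsilon\to0$. By the estimate just made, the range $\ell\notin[R^{-1},R]$ contributes an arbitrarily small multiple of $W\s^{3/2}$ when $R$ is large. The remaining range contributes at most $C_R\varepsilon^2W$, because the tube meets a ball of radius $R$ in volume $O_R(\varepsilon^2)$. It contributes only within distance $R+1$ of $\Gamma$. This proves the claim.

Use \eqref{K3} inside the tube and \eqref{deg} outside it. This gives:
\[
\mathcal N[X]\les\mathcal N[I]+o(1)\,\mathcal N[X]+\varepsilon^{-2}\big(E+\kappa\,\mathcal N[X]\big).
\]
Fix $\varepsilon$ small, and then $\kappa$ small. We conclude that $\mathcal N[X]\les\mathcal N[I]+E$.

\emph{Step 3: the data.} Note that $\s^{5/2}$ has finite integral over a unit range of $\zeta$. In case (W), \eqref{IW} gives $I^2\les\jp\eta^2e^{-\eta}\s$, and \eqref{data} gives $\s^{-\kappa}X_\Gamma^2dV\les r^{-3}dx$ at $\eta=0$. So $\mathcal N[I]+E\les e^{-\kappa\eta_p}$.

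In case (C), \eqref{IC} gives $I^2\les\sech\chi=\s\sech\zeta$. So $\mathcal N[I]\les e^{-2\kappa\chi_p}$. For $E$, use:
\[
W\s^{-\kappa}\le e^{\kappa(\eta-\eta_p+\dist(\xi,\xi_p))}\min\big(1,e^{2\kappa(\zeta-\chi_p)}\big).
\]
Let $\eta\to-\infty$ at fixed $(b,\omega)$, with $0<\theta<\pi$. Then $e^\zeta\to\cot\frac\theta2$ and $|d\log\varrho+d\chi|\to0$, so $X_\Gamma^2\sinh^2\chi$ has a limit $\les|\cR|^2$. By \eqref{qual} and dominated convergence:
\[
E\les e^{-2\kappa\chi_p}\iint_{b\le\eta_p+\log P}e^{\kappa(b-\eta_p-\log P)}\cot^{2\kappa}\tfrac\theta2\,db\,d\omega\les e^{-2\kappa\chi_p}.
\]

Finally, $W\s^{3/2}\gtrsim e^{-2n}$ on $\cD\cap\{\eta\ge\eta_p-n-1\}$. Averaging \eqref{flux2} over $[n,n+1]$ gives \eqref{morest}. If $n+1>\ell_*$, then \eqref{morest} already follows from \eqref{flux1}.
\end{proof}

\section{$L^\infty$ Estimates II: The Exterior Region}\label{extsec}

In $\{u<0\}$ put $t=e^y\sinh\eta$ and $r=e^y\cosh\eta$, so that $a=y-\eta$ and $b=y+\eta$. With $\varkappa=\sech\eta$ we have $r^{-2}g=\varkappa^2(-d\eta^2+dy^2)+d\omega^2$. In this section $\pa_\pm=\pa_\eta\pm\pa_y$, that is, $\pa_+=vL$ and $\pa_-=|u|\bL$. Let $\psi=r\phi$, and define:
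\begin{align*}
\psi_\pm&=D_\pm\psi,&\psi_0&=\varkappa(\sn+i\sA)\psi,\\
f_\pm&=F(\pa_\pm,\cdot)|_{\Sp},&f_0&=\varkappa\,(r^2\rho,r^2\sigma).
\end{align*}
Set $U_\bullet=(\psi_\bullet,f_\bullet)$ and $U=(U_+,U_0,U_-)$. Let $U^\phi$ and $U^F$ be the scalar and Maxwell parts of $U$. A prime means that the spherical mean of $f_0$ has been removed.

\begin{prop}[Exterior peeling]\label{ext}
The estimate \eqref{rad} holds. In $\{u<0\}$ we have $|U_0|\les1$, and:
\begin{equation}\label{extest}
|U_+|+|U_0'|\les\epsilon(b),\qquad |U_-|\les\sup_{j\ge a-10}\mu_j,\qquad|\psi|\les\epsilon(a)+\int_a^b\epsilon .
\end{equation}
For \eqref{extest} at a given point, the condition $\mu_j\le\epsilon(j)$ is needed only for $j\ge a-10$.
\end{prop}

\begin{proof}
\emph{Step 1: a rough pointwise bound.} At an exterior point, let $X^\circ$ be the value of $X$ computed in the wedge whose $z$-axis passes through that point. On that axis the two meanings of $\eta$ agree. Let $S(\eta)$ be the supremum of $X^\circ$ over $\{t\le r\tanh\eta,\ v\le v_*\}$. It is finite.

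Consider a general point of a fixed wedge. The two conformal factors there are $\varrho$ and $e^y=\varrho/\s$. The unit vectors along $z\pa_t+t\pa_z$ and $r\pa_t+t\pa_r$ have inner product $-z/(r\s)$, which is at most $1/\s$ in size. Hence $X\les\s X^\circ$. Also $t/r\le t/z$.

Now let $p$ be on the axis. By \eqref{IW}, \eqref{K3} and Lemma \ref{means}, $S(\eta)^2\les1+\int_0^\eta S^2$. By \eqref{K2}, \eqref{flux1} and \eqref{morest}, for some $0<c_0<1$:
\[
X^\circ\les\jp\eta e^{-\eta}+S(\eta)\sum_nn^4e^{-\frac n4}\min(n^3,e^{3n-\kappa\eta})^{\frac12}\les e^{-c_0\eta}(1+S(\eta)).
\]
Use Gronwall's inequality for bounded $\eta$, and absorption for large $\eta$. This gives $S\les1$ uniformly in $v_*$. So $X^\circ\les e^{-c_0\eta}$.

In our gauge $A_-=0$, and:
\begin{equation}\label{transp}
\pa_-\psi=\psi_-,\qquad\pa_-\sA=f_-,\qquad\pa_-A_+=2\varkappa^2r^2\rho .
\end{equation}
Since $|U|+|\psi|\les e^\eta X^\circ$, we obtain:
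\begin{equation}\label{rough}
|U|+|\psi|+|\sA|\les e^{(1-c_0)\eta},\qquad|A_+|\les1 .
\end{equation}

\emph{Step 2: the first order system.} Let $\mathcal P_\pm$ act as $\dv$ on $\psi_0$, and as $(f,f')\mapsto\mp\sn f-{}^*\sn f'$ on $f_0$. The equations \eqref{MKG} and $dF=0$ take the form:
\begin{equation}\label{sys}
D_\mp U_\pm=\varkappa\mathcal P_\pm U_0+\varkappa N,\qquad (D_\pm+\tanh\eta)U_0=-\varkappa\mathcal P_\pm^*U_\pm+\varkappa N .
\end{equation}
Here $D_-=\pa_-$, while $D_+$ is $\pa_++iA_+$ on $U^\phi$ and $\pa_+$ on $U^F$. The terms $N$ are bilinear. They have the form $\sA\cdot U^\phi+\psi\,U^F$ in the scalar equations, and $\psi\cdot U^\phi$ in the Maxwell equations.

The angular terms cancel after integration over $\Sp$. So, up to sources:
\begin{equation}\label{enid}
\pa_\mp\|U_\pm\|^2_{L^2(\Sp)}+(\pa_\pm+2\tanh\eta)\|U_0\|^2_{L^2(\Sp)}=0 .
\end{equation}
This holds separately for $U^\phi$, $U^F$ and $(U^F)'$. We commute up to twice with $\pa_y$ and the rotations, denoted $\pa$. The only new source is $[\pa^2,A_+]U^\phi$.

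Fix $(T,y_0)$. For $\eta\le T$, Sobolev norms will be taken on $\{|y-y_0|\le1+T-\eta\}$. The lateral boundary terms in \eqref{enid} then have the good sign.

\emph{Step 3: polynomial bounds.} Let $Z(\eta)=\jp T^{1/2}+\sup_{\eta'\le\eta}e^{-\eta'}\|U(\eta')\|_{H^2}$. By \eqref{transp}, $\|(\psi,\sA)\|_{H^2}\les e^\eta Z$ and $\|A_+\|_{H^2}\les\jp\eta Z$. The Moser and Gagliardo--Nirenberg inequalities, with \eqref{rough}, give $\|\varkappa N\|_{H^2}\les e^{(1-c_0)\eta}Z$, and:
\begin{align*}
\|[\pa^2,A_+]U\|_2&\les\|A_+\|_{H^2}\|U\|_\infty+\big(\|A_+\|_\infty\|A_+\|_{H^2}\|U\|_\infty\|U\|_{H^2}\big)^{\frac12}\\&\les\jp\eta e^{(1-\frac{c_0}2)\eta}Z .
\end{align*}
Adding the two identities \eqref{enid}, we get:
\[
\|U(\eta)\|_{H^2}\les\jp T^{\frac12}+\int_0^\eta\jp{\eta'}e^{(1-\frac{c_0}2)\eta'}Z\,d\eta' .
\]
Gronwall's inequality gives $Z\les\jp T^{1/2}$. Inserting this back gives $\|U(T)\|_{[y_0]}\les e^{(1-c)T}$. As $(T,y_0)$ is arbitrary, \eqref{transp} shows that everywhere:
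\begin{equation}\label{coef}
\varkappa\|(U,\psi,\sA)\|_{[y]}\les e^{-c\eta},\qquad\|A_+\|_{[y]}\les1 .
\end{equation}

Now view the scalar equations as a linear system for $(\psi,U^\phi)$, with coefficients obeying \eqref{coef}. Let $h_0^2=\sum_{|j-y_0|\le T+3}\mu_j^2$. There is no commutator in the $L^2$ estimate, so $\|U^\phi\|_2\les h_0$. Summing over unit cylinders:
\[
\|[\pa^2,A_+]U^\phi\|_2\les\|U^\phi\|_2^{\frac14}\|U^\phi\|_{H^2}^{\frac34}.
\]
The other coefficients decay exponentially in the algebra $H^2$. Hence $\|U^\phi\|_{H^2}\les\jp\eta^4h_0$ and $\|\psi\|_{H^2}\les\jp\eta^5h_0$. The Maxwell sources are then $O(e^{-c\eta}h_0)$ in $H^2$. With $\bar\mu=\max\{\mu_j:a-3\le j\le b+3\}$, we conclude that:
\begin{equation}\label{poly}
\|(U',\psi,N)\|_{[y]}\les\jp\eta^C\bar\mu,\qquad\|(U,\sA)\|_{[y]}\les\jp\eta^C .
\end{equation}

\emph{Step 4: the bound for $U_+$ and $U_0'$.} Let $b_0=y_0+T$. Use only the upper sign in \eqref{enid}, for $U'$, and multiply by $e^{b-b_0}$. This produces the integrable coefficient $2(1-\tanh\eta)$. Let $Z_+(\eta)$ be the $H^2$ norm of $(U_+,U_0')$ for the measure $e^{b-b_0}dy\,d\omega$. Since $2\delta<1$, we have $Z_+(0)\les\epsilon(b_0)$.

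Note that $\bar\mu\les e^{2\delta\eta}\epsilon(b)$. By \eqref{poly}, the weighted $H^2$ norm of $\varkappa N$ is $\les e^{-c\eta}\epsilon(b_0)$. So is the weighted $H^1$ norm of $\psi_0=\varkappa(\sn+i\sA)\psi$. The only commutator is $[\pa^2,A_+]\psi_0$. On unit cylinders its norm is:
\[
\les\|\psi_0\|_\infty+\|\pa\psi_0\|_3\les\|\psi_0\|_{H^1}^{\frac12}\|\psi_0\|_{H^2}^{\frac12}.
\]
Thus $Z_+\les\epsilon(b_0)+\int_0^\eta e^{-c\eta'}Z_+\,d\eta'$, and so $\|(U_+,U_0')(T)\|_{[y_0]}\les\epsilon(b_0)$. This gives the first bound in \eqref{extest}. Letting $T\to\infty$ at fixed $b_0$, here and in \eqref{coef}, gives \eqref{rad}.

\emph{Step 5: the other components.} Integrating $D_+\psi=\psi_+$ from $\eta=0$ bounds $\psi$. The spherical mean $\bar q$ of $r^2\rho$ satisfies:
\begin{equation}\label{mono}
|\pa_+\bar q|\le\sup_{\Sp}|\psi||\psi_+| .
\end{equation}
So $|\bar q|\les\jp\eta^2$, and $|U_0|\les1$.

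Finally, fix $a$ and put $\mu^*=\sup_{j\ge a-10}\mu_j$. Regard $|U_-|$ as a function of $(a,\omega)$ on a unit cylinder. Consider its increment between two times in $[n,n+1]$. By \eqref{sys} and \eqref{poly}, the increment is $\les\jp n^Ce^{-n}\mu^*$ in $L^2$, and $\les\jp n^C\mu^*$ in $C^{1/2}$. By interpolation it is $\les e^{-cn}\mu^*$ in $L^\infty$. Summing in $n$ bounds $U_-$.
\end{proof}

\section{$L^\infty$ Estimates III: The Interior Region}\label{intsec}

Since \eqref{rad} is proved, case (C) is available. Here $\pa_+=\pa_\eta+\pa_\chi$, and angular frames refer to spheres about $o$.

\begin{lem}[Preliminary decay]\label{pre}
Fix $\beta$ with $\frac12+\delta<\beta<1$. Then:
\begin{equation}\label{preest}
X\les e^{-\beta\chi},\qquad X\les\epsilon(\eta)e^{-\chi/2}.
\end{equation}
\end{lem}

\begin{proof}[Proof of estimate \eqref{preest}]
Let $\mathsf w$ be either right hand side. By \eqref{IC}, $I\les\mathsf w$. By Lemma \ref{means}, $\cK\mathsf w^2\les\mathsf w^2$. By \eqref{qual}, $S=\sup_{v\le v_*}X/\mathsf w$ is finite.

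By \eqref{flux1} and \eqref{morest}, $\Theta\to0$ uniformly as $\chi\to\infty$. So \eqref{K3} gives a $\chi_0\les1$ such that $X^2\le(C+\frac12S^2)\mathsf w^2$ for $\chi\ge\chi_0$.

For $\chi_p\le\chi_0$ we iterate \eqref{K3} once, which gives $X^2\les\mathsf w^2+\cK^2X^2$. The composition of two spherical means in $\HH^3$ has an absolutely continuous kernel. Hence $\cK^2$ is given by a function $\mathsf k\ge0$ of the time lag $\ell$ and the distance $d$ between $p$ and $p'$. We have $\mathsf w^2(p')\les\mathsf w^2(p)\,\mathsf v$, where $\mathsf v=e^{-2\beta d}$ or $\mathsf v=e^{2\delta\ell-d}$. By Lemma \ref{means}, $\int\mathsf k\mathsf v\,dVd\eta<\infty$.

We may therefore write $\mathsf k=\mathsf k_1+\mathsf k_2$, with $\mathsf k_1$ bounded and compactly supported, and $\int\mathsf k_2\mathsf v$ as small as we like. By \eqref{flux3}, the part $\mathsf k_1$ contributes $\les\epsilon(\eta_p)^2\les\mathsf w^2(p)$. So again $X^2\le(C+\frac12S^2)\mathsf w^2$. Hence $S\les1$, uniformly in $v_*$.
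\end{proof}

\begin{prop}[Interior peeling]\label{int}
In $\{u>0\}$ we have:
\begin{gather}
|(D_++1)\Phi|+|\sD\Phi|+|F(\pa_+,e_A)|+|F_{\eta\chi}|+|F_{12}|\les e^{-\chi}\epsilon(b),\label{int1}\\
X\les e^{-\chi}\Big(\epsilon(a)+\int_a^b\epsilon\Big),\label{int2}\\
|F|\les e^{-\chi},\label{int3}\\
|D_\eta\Phi|\les e^{-\chi}\log\Big(2+\int_{-\infty}^a\epsilon^2\Big).\label{int4}
\end{gather}
\end{prop}

\begin{proof}[Proof of estimates \eqref{int1} and \eqref{int2}]
The function $\chi$ is $1$-Lipschitz and $\beta<1$. So \eqref{preest} gives $V_p\les e^{-\beta\chi}$ along the cone of $p$, and therefore:
\[
V_pX\sinh\chi\les\epsilon(b)e^{-c(b-a)}.
\]
For functions of $(a,b)$, the hyperbolic law of cosines gives:
\[
\iint f\sinh\ell\,d\omega\,d\ell=\frac{\pi}{\sinh\chi_p}\iint_{a\le a_p\le b\le b_p}f\sinh\chi\,da\,db .
\]
Suppose $w_K\les\bar w(b)$ on the cone, where $\bar w=1$ or $\bar w=e^{(b-b_p)/2}$. Then \eqref{K1} yields:
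\begin{equation}\label{err}
|4\pi G_K(p)-I_K|\les\frac1{\sinh\chi_p}\int_{a_p}^{b_p}\bar w\,\epsilon\,e^{-c(b-a_p)}\,db .
\end{equation}
The proof of \eqref{IC} gives $|I_K|\les(\sinh\chi_p)^{-1}\int_{a_p}^{b_p}\bar w\epsilon\,db$. The choice $\bar w=1$ proves \eqref{int2}.

In the rest frame of $p$, let $k_\pm=\xi^0\pm\xi^3$ and $k_A=\xi^A$. Let $K_\pm$ and $K_A$ be the corresponding fields \eqref{Kk}. The quantities in \eqref{int1} correspond to:
\[
K_+,\qquad K_A,\qquad K_+\wedge K_A,\qquad K_+\wedge K_-,\qquad K_1\wedge K_2 .
\]
We have $1+k_1^2+k_2^2=k_+k_-$, and $k_\pm\le e^\ell$ on the cone. So $w_K\approx e^{-\ell}k_+$ for the first and third, and $w_K\les e^{-\ell}(k_+k_-)^{1/2}$ for the other three. In all five cases $w_K\les(e^{-\ell}k_+)^{1/2}$.

Returning to the original frame, $k_+\le e^{\chi-\chi_p}$, so $e^{-\ell}k_+\le e^{b-b_p}$. We may thus take $\bar w=e^{(b-b_p)/2}$. As $\delta<\frac12$, this proves \eqref{int1}.
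\end{proof}

For the last two estimates we may assume that $\chi_p$ is large. The error \eqref{err} is $O(e^{-\chi_p})$, so it remains to find cancellation in \eqref{Iform}. By \eqref{unit}, discarding a $b$-interval of length $n\ge1$ changes the double integral there by $O(n)$. On $\mathcal J=[a_p+10,b_p-10]$, \eqref{cut} gives $\theta\approx e^{(a_p-b)/2}$ and $|d\theta/db|\les\theta$. By Lemma \ref{trace}, on each unit interval of $\mathcal J$:
\begin{equation}\label{L2tr}
\iint\big(|\pa_b\cR|^2+|\sn\cR|^2\big)\,d\varphi\,db\les\log(1/\theta).
\end{equation}

\begin{proof}[Proof of estimate \eqref{int3}]
By \eqref{int1} and rotation, it suffices to bound $F(\pa_\eta,e_1)$. Regard $\cR^F$ as $\mathbb R^3$-valued. By \eqref{lor}, $1+\cos\theta'\les e^{b-b_p}$. So the field in \eqref{Iform} is:
\[
Z=\cos\theta'\cos\varphi\,e_\theta-\sin\varphi\,e_\varphi=-(\cos2\varphi,\sin2\varphi,0)+O(\theta+e^{b-b_p}).
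\]
The remainder contributes $O(1)$ to the double integral, by \eqref{unit}. The main term has mean zero in $\varphi$. Since $\cR^F\in C^{1/2}$, its pairing with $\cR^F$ is $\les\int\theta^{1/2}db\les1$. Finally, along the section $\pa_b\cR^F=\frac d{db}\cR^F+O(\theta|\sn\cR^F|)$. The total derivative integrates to $O(1)$, and the rest is summable by \eqref{L2tr}.
\end{proof}

For the scalar field we must also control the phase $\Lambda$. It involves the change of $\sA$ across the light cone, a version of the electromagnetic memory of \cite{BG}. Conservation of charge bounds this change.

\begin{lem}[Memory]\label{mem}
In $\{u>0\}$ we have $\|\sA\|_{L^4(\Sp)}\les1+(b-a)+\int_{-\infty}^a\epsilon^2$.
\end{lem}

\begin{proof}
Fix $b$, and let $\mathsf m$ be the limit of $\sA$ as $r\to0$ along $v=e^b$. By \eqref{int3}, $|\pa_a\sA|\les1$. So it suffices to show that $\|\mathsf m\|_4\les1+\int_{-\infty}^b\epsilon^2$.

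We have $\curl\mathsf m=\lim r^2\sigma=0$, and $\bL(\dv\sA-r^2\rho)=r^2J_{\bL}$. Let $\slashed J$ be the pullback of $J$ to $\Sp$. Conservation of charge reads $\pa_t(r^2J_0)=\pa_r(r^2J_r)+\dv\slashed J$. Integrate this at fixed $\omega$ over $\{t,r\ge0,\ v\le e^b\}$. Since $\dv\sA=0$ initially:
\[
\dv\mathsf m=-(r^2\rho)(0,e^b)+\int_0^{e^b}r^2J_0(0,r)\,dr+\dv\iint\slashed J\,dt\,dr .
\]
The first two terms are $\les1+\int_{-\infty}^b\epsilon^2$.

For the third, in the exterior \eqref{extest} gives:
\[
|\slashed J|\,dt\,dr\le\varkappa|\psi||\psi_0|\,d\eta\,dy\les e^{-c\eta}\epsilon(y+\eta)^2d\eta\,dy .
\]
In the interior, \eqref{preest} and \eqref{int1} give:
\[
|\slashed J|\,dt\,dr\le|\Phi||\sD\Phi|\sinh\chi\,d\eta\,d\chi\les e^{-c\chi}\epsilon(\eta+\chi)^2d\eta\,d\chi .
\]
So $\iint|\slashed J|\les\int_{-\infty}^b\epsilon^2$. The $L^4$ estimate for the div-curl system on $\Sp$ finishes the proof.
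\end{proof}

\begin{proof}[Proof of estimate \eqref{int4}]
Let $N=2+\int_{-\infty}^{a_p}\epsilon^2$. We have $D_\eta\Phi(p)=G_K(p)-G_\emptyset(p)$ with $k=\xi^0$. By \eqref{Iform}, we must show that:
\begin{equation}\label{goal}
\Big|\int_{\mathcal J}\int_0^{2\pi}\Lambda D_b\cR^\phi\,d\varphi\,db\Big|\les\log N .
\end{equation}

Take a point of the section with $b=b_1\in\mathcal J$ and $\theta=\theta_1$. The factor $\Lambda$ is parallel transport along the straight null segment from this point to $p$. We compare the segment with a broken path in three pieces:
\begin{enumerate}
\item along $\bL$ up to $a=a_p$;
\item along the meridian to $\theta=0$;
\item along $L$ to $p$.
\end{enumerate}

Let $\lambda\in[0,1]$ be the affine parameter of the segment, and put $\mu=\lambda e^{b_p-b_1}$. On the segment $uv=\lambda u_pv_p$ and $r\approx v\approx e^{b_1}(1+\mu)$, and $r^2d\theta/d\lambda$ is constant. Hence:
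\[
u\approx u_p\frac\mu{1+\mu},\qquad|d\theta|\approx\frac{\theta_1\,d\mu}{(1+\mu)^2}.
\]
At fixed angle, join each point $(a,b)$ of the segment to $(a_p,b)$, and then to $(a_p,b_1)$. This sweeps out a surface spanning the two paths. By \eqref{int3}, $|F_{a\theta}|+|F_{b\theta}|\les1$. So the flux of $F$ through this surface is:
\[
\les\theta_1\int_0^\infty\Big(1+\log\frac{(1+\mu)^2}\mu\Big)\frac{d\mu}{(1+\mu)^2}\les\theta_1 .
\]

The first piece of the broken path contributes no phase, since $A(\bL)=0$. By H\"older's inequality, the phase of the second has $L^1(d\varphi)$ norm $\les\theta_1^{1/2}\|\sA\|_4$. The third contributes the factor:
\[
\Lambda_0(b_1)=\exp\Big(-i\int_{b_1}^{b_p}A_b|_{a=a_p,\,\theta=0}\,db\Big).
\]
Lemma \ref{mem} therefore gives $\int|\Lambda-\Lambda_0|^2d\varphi\les N\theta^{1/3}$.

Discard the range $b\le a_p+12\log N$, at a cost of $O(\log N)$. On the rest of $\mathcal J$ we have $N\theta^{1/3}\les\theta^{1/6}$. So by \eqref{L2tr}, replacing $\Lambda$ with $\Lambda_0$ costs $O(1)$. By \eqref{rad} and \eqref{int3}, the value of $A_b$ on the section differs from its value at $a=a_p$, $\theta=0$ by $O(\theta^{1/2})$. Thus:
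\[
\Lambda_0D_b\cR^\phi=\frac d{db}(\Lambda_0\cR^\phi)+O\big(\theta^{\frac12}+\theta|\sn\cR^\phi|\big).
\]
This integrates to $O(1)$, which proves \eqref{goal}.
\end{proof}

\section{Proof of the Peeling Theorems}\label{endsec}

We first return to the original variables. In the exterior $r\approx v$, and:
\begin{gather*}
\big(r^{-1}D_L(r\phi),\alpha\big)=\frac{U_+}{vr},\qquad(\sD\phi,\rho,\sigma)=\frac{U_0}{r\sqrt{|u|v}},\\
\big(D_{\bL}\phi-r^{-2}\psi,\balpha\big)=\frac{U_-}{|u|r}.
\end{gather*}
In the interior $e^{\eta+\chi}=v$, $e^{2\eta}=uv$ and $\phi=e^{-\eta}\Phi$. The null components of $F$ on $\cM$ are $ve^\eta\alpha$, $e^{2\eta}(\rho,\sigma)$ and $ue^\eta\balpha$. Also $\sD\Phi=e^{2\eta}\sD\phi$, and:
\[
\frac vrD_L(r\phi)=e^{-\eta}(D_++\coth\chi)\Phi,\qquad uD_{\bL}\phi=e^{-\eta}\big(2D_\eta-(D_++1)\big)\Phi .
\]
The term $(\coth\chi-1)\Phi$ is controlled by \eqref{int2} when $\chi\gtrsim1$. For $\chi\les1$, \eqref{int2} controls every component.

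It suffices to treat points with $|u|\ge1$. Indeed, if $|u|<1$, move the origin a distance $3$ in the direction $-x/r$. This keeps the null frame at the point, and makes $-4\le u\le-2$ and $v\approx\tp$. It changes $M$ by a bounded factor. For $j\ge0$, the new $\mu_j$ is $\les\sum_{|i-j|\le1}\mu_i+e^{-j}M$. The quantity $\widetilde D_L\phi$ changes by $O(\tp^{-2}|\phi|)$, which is acceptable.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=\frac14$ and $\epsilon(b)=e^{-|b|/4}+\sum_je^{-|b-j|/4}\mu_j$. For $a\ge0$:
\[
\int_a^b\epsilon\les1+\sum_{a\le j\le b}\mu_j,\qquad\int_{-\infty}^a\epsilon^2\les1+\sum_{0\le j\le a}\mu_j^2 .
\]
Now apply Propositions \ref{ext} and \ref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Part (1) follows from Lemma \ref{emb}, Theorem \ref{main} and Cauchy--Schwarz.

For part (2), take $\delta=s-\frac12$. By Lemma \ref{emb}, $\epsilon(b)=C\min(1,e^{-\delta b})$ is an envelope. Then \eqref{int1} and \eqref{int2} give \eqref{peel} in the interior. At an exterior point with $a\ge0$, use \eqref{extest} with $e^{(s-s_0)a}\epsilon$ in place of $\epsilon$. This controls everything except the mean of $\rho$. At $t=0$, Gauss's law gives $\bar q=\frac q{4\pi}+O(r^{1-2s_0})$. By \eqref{mono}, $\bar q=\frac q{4\pi}+O(|u|^{1-2s_0})$ throughout $\{u\le-1\}$. Since $s<1$, this gives the bound for $\widetilde\rho$.
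\end{proof}

\section{Failure of Peeling Below the Scale-Invariant Rate}\label{ctrsec}

We place a thin neutral slab of scalar field in a strong electric field. The field separates charges in the slab and then keeps accelerating them, so energy accumulates in a thin front. The first stage is governed by an ordinary differential equation.

\begin{lem}\label{ode}
Let $f''=-h^2f$ and $h''=-f^2h$, with $(f,f',h,h')(0)=(0,1,h_0,0)$. For every large $T$ there is $h_0\in(0,1]$ such that $1-f'(Tt)^2\ge\frac3{16}t^2$ for $0\le t\le1$.
\end{lem}

\begin{proof}
Conservation of energy gives $e:=1-f'^2=h'^2+f^2h^2$. As long as $f'\ge\frac12$, we have $t/2\le f\le t$, and:
\[
e'=2ff'h^2\ge0,\qquad(e/f^2)'=-2f'h'^2/f^3\le0 .
\]
Suppose that $f'>\frac12$ for all time. Since $e$ is bounded, $\int_1^\infty f^2h^2\,dt/t<\infty$. The function $hh'$ is bounded, and $(hh'/t)'=(h'^2-f^2h^2)/t-hh'/t^2$. Hence $\int_1^\infty e\,dt/t<\infty$. This is impossible, because $e$ is positive and non-decreasing.

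So $f'$ first equals $\frac12$ at a finite time $T$. Since $f'$ is strictly decreasing while $f>0$, this time is continuous in $h_0$. From $e\le h_0^2f^2$ we see that $T\to\infty$ as $h_0\to0$. So $T$ takes all large values. Finally, $e(Tt)\ge e(T)f(Tt)^2/f(T)^2\ge\frac3{16}t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\vartheta$ be a real cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Consider the data:
\[
\underline D=\nabla,\qquad E=T^2\pa_z,\qquad\phi_0=Th_0\vartheta(z),\qquad\dot\phi_0=0 .
\]
By symmetry, the solution in the temporal gauge depends only on $(t,z)$, with $A=A_z\,dz$ and $F=E_z\,dt\wedge dz$. In $\{|z|\le1-t\}$ it equals $A_z=Tf(Tt)$, $\phi=Th(Tt)$.

In this proof put $u=t-z$, $v=t+z$, $a_\pm=|(D_t\pm D_z)\phi|^2$ and $m=T^4-E_z^2$. Conservation of energy and momentum reads $\pa_ua_+=\pa_vm$ and $\pa_va_-=\pa_um$. So there is a function $\Xi(u,v)$ on $\{t\ge0\}$ with:
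\[
\Xi_{vv}=a_+\ge0,\qquad\Xi_{uv}=m,\qquad\Xi_{uu}=a_-\ge0 .
\]
All three vanish for $u\le-2$, and we normalize $\Xi=0$ there.

Along $t=0$ we have $\pa_z\Xi_v=(\pa_z\phi_0)^2$, so $\Xi_v(0,0)=O(T^2)$. Along $z=0$ we have $\pa_t\Xi_v\ge m$. By Lemma \ref{ode}, for large $T$:
\[
\Xi_v(1,1)\ge\tfrac1{16}T^4-CT^2\ge\tfrac1{20}T^4 .
\]
Convexity in $u$ gives $\Xi(1,2)\ge0$. Convexity in $v$ then gives $\Xi(1,R)\ge\frac1{20}T^4(R-2)$ for $R\ge4$. By Taylor's formula in $u$, there is a point with $v=R$ and $-2\le u\le1$ at which:
\begin{equation}\label{big}
|D\phi|\gtrsim T^2R^{\frac12}.
\end{equation}

Now take $T=R^k$ and localize. Multiply $\phi_0$ by $\vartheta(|x|/3R)$, and replace $E$ by $T^2\nabla\times(\vartheta(|x|/3R)\,x^1\pa_2)$. These data are admissible, with $J_0=0$. By finite speed of propagation, \eqref{big} still holds at $x_\perp=0$.

Rescale and translate so that the ball $|x|\le6R$ becomes a ball of radius $e^j/2$ centered at distance $2e^j$ from the origin. Then:
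\[
m_j^{(k)}\le C_k'\,(R^2T^2+R^{k+2}T)=C_k''\,R^{2k+2}.
\]
At the image of our point, $2t\le r$ and $r^2|D\phi|\gtrsim R^{2k+2+\frac12}$.

For each $j$ with $c_j$ large, choose $R$ so that $C_k''R^{2k+2}=c_j$, and add the resulting data. Their supports are disjoint, and each of our points depends only on its own piece. This proves the first assertion.

For $s_0<\frac12$, take $c_j=\varepsilon(1+j)^{-1}e^{(\frac12-s_0)j}$. Then $\mathcal E_{k,s_0}\les\varepsilon$. In $\{2t\le r\}$ the estimates \eqref{peel} would give $r^2|D\phi|\les r^{\frac12-s_0}$. Our solution exceeds this by a power of $r$.
\end{proof}

\section{Appendix}

\begin{lem}[Traces on thin surfaces of revolution]\label{trace}
Let $\mathcal J$ be a unit interval, and let $\|f\|_{H^2(\mathcal J\times\Sp)}\le1$. Given $\theta(b)\in(0,\pi)$, put $\lambda(b)=\log\tan\frac{\theta(b)}2$. Then, on the surface $\theta=\theta(b)$ and for any constant $\lambda_0$:
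\begin{align*}
\iint|\pa_bf|\,d\varphi\,db&\les1+\|\lambda-\lambda_0\|_{L^1}^{1/2},\\
\iint\big(|\pa_bf|^2+|\sn f|^2\big)\,d\varphi\,db&\les1+\|\lambda\|_{L^\infty}.
\end{align*}
\end{lem}

\begin{proof}
The coordinates $(\lambda,\varphi)$ are conformal on $\Sp$. So for $G\in H^1(\Sp)$:
\[
\|G(\lambda,\cdot)-G(\lambda_0,\cdot)\|_{L^2(d\varphi)}\le|\lambda-\lambda_0|^{\frac12}\|\sn G\|_{L^2(\Sp)} .
\]
For the second estimate, take $\lambda_0=0$ and use the trace on the equator. For the first, take $G=\pa_bf$ and use $\sup_\omega\|\pa_bf(\cdot,\omega)\|_{L^2(\mathcal J)}\les1$. This last bound is the trace theorem $H^2(\mathbb R^3)\to H^1(\mathbb R)$.
\end{proof}

\begin{lem}[Comparison of norms]\label{emb}
Let $\frac12\le s_0<\frac32$. Then $m_*+\sup_{j\ge0}m_j$ and $\sum_{j\ge0}e^{(2s_0-1)j}\mu_j^2$ are bounded in terms of $s_0$ and $\mathcal E_{2,s_0}$.
\end{lem}

\begin{proof}
Hardy's inequality controls $\int\jp x^{2s_0-2}|\phi_0|^2dx$. So only $E-E^{df}=\nabla\Delta^{-1}J_0$ needs attention. Split $J_0=\sum_{i\ge0}J^i$ smoothly, with $J^i$ supported where $\jp x\approx e^i$. Let $\nu_i=\|e^{3i}J^i(e^i\cdot)\|_{H^2}$. The covariant product rule and Sobolev embedding bound $\sum_ie^{(2s_0-1)i}\nu_i$.

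By elliptic regularity and the formula for the kernel, $\nabla\Delta^{-1}J^i$ contributes $\les\min(1,e^{2(j-i)})\nu_i$ to $m_j$, and $\les\nu_i$ to $m_*$. For $i<j$, subtracting its Coulomb field gains a factor $e^{i-j}$. So its contribution to $\mu_j$ is $\les e^{-|i-j|}\nu_i$. Since $0\le s_0-\frac12<1$, Young's inequality completes the proof.
\end{proof}

\end{document}
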